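# A necessary and sufficient condition for $W^{2b,1}_p$ estimates for systems with $VMO_x$ coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider evolution systems of order $2b$ whose bounded coefficients are VMO in space and merely measurable in time. Assuming no ellipticity, we characterize the systems that satisfy the interior $W^{2b,1}_p$ estimate, and those that improve integrability. Both properties are equivalent to uniform exponential stability of the Fourier-side ODE, with coefficients averaged over one wavelength. We deduce the optimal time regularity on the Nikolskii scale under Petrovskii's condition, and the optimal pointwise replacement for the Legendre–Hadamard condition.

## 1. Setting and known results

Let $d=2b$, let $\Omega\subset\mathbb R^n$ be open, and let $Q=\Omega\times(0,T)$ with $T<\infty$. Let $\mathcal A$ be the space of tuples $E=(E_\alpha)_{|\alpha|=d}$ of complex $m\times m$ matrices. Put
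$$|E|=\sum_\alpha|E_\alpha|,\qquad E[\xi]=\sum_\alpha E_\alpha(i\xi)^\alpha,\qquad L_E=\partial_t-\sum_\alpha E_\alpha D^\alpha .$$
Throughout, $A:Q\to\mathcal A$ is measurable, $|A|\le K$ with $K\ge1$, and $L=L_A$.

Write $\mathcal Du=|u_t|+\sum_{k\le d}|D^ku|$, and let $\mathring W_p$ consist of the $u\in W^{d,1}_p$ with $u(\cdot,0)=0$. "Local" means local in $x$ and global in $t$. For $\Omega'\Subset\Omega''\Subset\Omega$, the corresponding cylinders of height $T$ are $Q'$ and $Q''$.

The classical conditions of Petrovskii and Legendre–Hadamard require, for some $\delta>0$, a.e. $(x,t)$ and all $\xi\in\mathbb R^n$:

* **(P)** Every eigenvalue of $A(x,t)[\xi]$ has real part at most $-\delta|\xi|^d$.
* **(LH)** $\operatorname{Re}(A(x,t)[\xi]z\cdot\bar z)\le-\delta|\xi|^d|z|^2$ for all $z\in\mathbb C^m$.

For $m\ge2$, (LH) is strictly stronger than (P).

We denote averages by $\langle\cdot\rangle$ and put $A_{x,r}(t)=\langle A(\cdot,t)\rangle_{B_r(x)}$. The letter $V$ denotes an open set with $V\Subset\Omega$, or $V=\Omega=\mathbb R^n$. Radii $R$ always satisfy $R\le\operatorname{dist}(V,\partial\Omega)$ and $R^d\le T$. Define
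$$\omega_V(R)=\sup\big\langle|A-A_{x,r}|\big\rangle_{B_r(x)\times I},$$
where the supremum is over $x\in V$, $r\le R$ and intervals $I\subset(0,T)$ of length $r^d$. Following Krylov [K], we write $A\in VMO_x$ if $\omega_V(R)\to0$ as $R\to0$ for every $V\Subset\Omega$. This requires no regularity in $t$.

Palagachev and Softova [PS, Theorems 2.4 and 2.6] assume (P) and $A\in VMO$ jointly in $(x,t)$. They prove that $L$ improves integrability and that
$$\|\mathcal Du\|_{L^p(Q')}\le C\big(\|Lu\|_{L^p(Q'')}+\|u\|_{L^p(Q'')}\big),\qquad u\in\mathring W_{p,\rm loc}(Q),\tag{1}$$
together with a Morrey version. The best later results that I know for such systems cover two incomparable classes.

1. **(LH), small mean oscillation in $x$, measurability in $t$.** This is due to Dong and Kim [DK1], with weights and mixed norms in [DK2]. See also Gallarati and Veraar [GV].
2. **(P), small mean oscillation in both $x$ and $t$.** See [DK1, Section 11], where the additional assumption in $t$ is imposed in order to replace (LH) by (P).

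Both are sufficient conditions only.

## 2. New results

**Definition.** Let $M\ge1$ and $0<\kappa\le1$. Condition $S_V(M,\kappa,R)$ holds if, for all $x\in V$ and $|\xi|\ge1/R$, every solution of
$$v'(t)=A_{x,1/|\xi|}(t)[\xi]\,v(t)$$
satisfies
$$|v(t)|\le Me^{-\kappa|\xi|^d(t-s)}|v(s)|,\qquad0\le s\le t\le T.$$
Condition **(S)** holds if every $V\Subset\Omega$ admits such $M,\kappa,R$.

Let $X$ be any of the following spaces on $\mathbb R^{n+1}$, with $p,p_1,p_2\in(1,\infty)$:

* $L^p(w)$, with $w$ a parabolic Muckenhoupt $A_p$ weight;
* $L^{p_2}(\mathbb R,w_2;L^{p_1}(\mathbb R^n,w_1))$, with $w_i\in A_{p_i}$;
* the parabolic Morrey space $L^{p,\lambda}$, with $0<\lambda<n+d$.

Norms on subsets are defined by zero extension.

**Theorem 1 (characterization).** *For $A\in VMO_x$ the following are equivalent.*

(a) *Condition (S) holds.*

(b) *For some $p\in(1,\infty)$, estimate (1) holds for all $\Omega'\Subset\Omega''\Subset\Omega$.*

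(c) *For some $1<q<p<\infty$, every $u\in\mathring W_{q,\rm loc}$ with $Lu\in L^p_{\rm loc}$ belongs to $\mathring W_{p,\rm loc}$.*

(d) *For every $X$, every $q>1$ and all $\Omega'\Subset\Omega''\Subset\Omega$, there is $C$ such that*
$$\|\mathcal Du\|_{X(Q')}\le C\big(\|Lu\|_{X(Q'')}+\|u\|_{L^1(Q'')}\big)\quad\text{for all }u\in\mathring W_q(Q'').\tag{2}$$

*These conditions imply (P) locally.*

Finiteness of the left side of (2) is part of the conclusion. Sufficiency needs only small oscillation in $x$.

**Theorem 2 (quantitative form).** *There is $\varepsilon=\varepsilon(n,m,b,K,M,\kappa,q,X)>0$ such that $S_V(M,\kappa,R)$ and $\omega_V(R)\le\varepsilon$ imply the following.*

(i) *If $V=\Omega''\Subset\Omega$, then (2) holds for all $\Omega'\Subset\Omega''$.*

(ii) *If $V=\Omega=\mathbb R^n$, then $L:\mathring W_q(Q)\to L^q(Q)$ is an isomorphism.*

Next we determine how much time regularity (P) requires. For $0<\eta\le1$ put
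$$\Theta_V(\eta,R)=\sup\big\langle|A_{x,r}(\cdot+h)-A_{x,r}|\big\rangle_I .$$
The supremum is over $x\in V$, $r\le R$, $0<h\le\eta r^d$ and intervals $I$ of length $r^d$ with $I\cup(I+h)\subset(0,T)$.

**Theorem 3 (sharp time regularity).**

(i) *Assume (P). There is $\varepsilon_0=\varepsilon_0(m,K,\delta)>0$ with the following property. For each $\eta$ there are $\varepsilon_1,M,\kappa$, depending only on $n,m,b,K,\delta,\eta$, such that $\Theta_V(\eta,R)\le\varepsilon_0$ and $\omega_V(R)\le\varepsilon_1$ imply $S_V(M,\kappa,R')$ for some $R'\le R$.*

(ii) *In particular, (a)–(d) hold if $A\in VMO_x$ satisfies (P) and, for some $s\in[1,\infty)$ and some $C_*$, however large,*
$$\operatorname*{ess\,sup}_x\int_0^{T-h}|A(x,t+h)-A(x,t)|^s\,dt\le C_*h,\qquad0<h<T.\tag{3}$$

(iii) *Let $\psi\ge1$ be any function with $\psi(h)\to\infty$ as $h\to0$. For $m=2$ and all $n,b,s$, there is a real $A=A(t)$ which satisfies (P), and (3) with $C_*h\psi(h)$ on the right, but for which (1) fails for every $p\in(1,\infty)$.*

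Condition (3) allows arbitrary bounded variation in time, so infinitely many jumps and large jumps are permitted.

**Theorem 4 (sharp pointwise condition).** *For a nonempty compact set $\mathcal K\subset\mathcal A$ the following are equivalent.*

(i) *Every $\mathcal K$-valued $A\in VMO_x$ satisfies (a)–(d).*

(ii) *Every measurable $\mathcal K$-valued $A=A(t)$ satisfies (b).*

(iii) *For each unit vector $\theta\in\mathbb R^n$ there are a norm $\|\cdot\|_\theta$ on $\mathbb C^m$ and $c_\theta>0$ such that*
$$\|e^{tE[\theta]}z\|_\theta\le e^{-c_\theta t}\|z\|_\theta\qquad(E\in\mathcal K,\ t\ge0,\ z\in\mathbb C^m).$$

The Euclidean norm gives (LH). The maximum norm gives strict row diagonal dominance of the symbol, which does not imply (LH).

The averaging in (S) cannot be replaced by freezing at a point.

**Proposition 5.** *For $m=2$ there is $A\in VMO_x$, continuous in $x$ for each $t$, which satisfies (a)–(d), although for every $x_0$ the operator $L_{A(x_0,\cdot)}$ fails (1) for every $p$.*

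**Comparison with earlier work.** Condition (LH) gives (S) with $M=1$. Small mean oscillation in $(x,t)$ makes $\Theta_V(1,R)$ and $\omega_V(R)$ small. Hence Theorems 2 and 3(i) contain both known classes. Theorems 3(ii) and 4 give systems outside both, and Theorem 1 shows that no further enlargement within $VMO_x$ is possible. Lateral boundary conditions are not treated here.

**Methods.** The sharp-function scheme is Krylov's [K], in the weighted form of [DK2]. Studying $x$-independent systems through the Fourier-side ODE goes back to Petrovskii. I also use classical ODE ideas: Perron's stability argument, slowly varying systems, and rotating-matrix examples of Vinograd and Markus–Yamabe type (see [C]). The norm construction in Theorem 4 comes from the theory of switched systems [MP].

The main new obstacle is that (S) says nothing about $A_{x,r}$ at frequencies far from $1/r$. So $A_{x,r}$ cannot directly serve as the frozen coefficient. Lemma 7 resolves this.

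## 3. Preliminaries and stable freezing

For $z=(x,t)$ put $|z|=\max(|x|,|t|^{1/d})$. Let $Z_r(z)$ be the balls of this metric, $\mathcal M$ the uncentered maximal operator, and $\mathcal M_sg=(\mathcal M|g|^s)^{1/s}$. The notation $[w]_{A_1}\le\Lambda$ means $\mathcal Mw\le\Lambda w$ a.e. Let $g^\#$ be the sharp function of a dyadic grid of boxes with spatial side $2^{-k}$ and height $2^{-kd}$.

Besides Calderón–Zygmund theory on spaces of homogeneous type [CW], we use two facts from [DK2, Theorems 2.2 and 2.3, Corollary 2.6].

* $\mathcal M$ is bounded on the weighted Lebesgue and mixed-norm spaces listed above.
* If $w\in A_q$ and $g\in L^q(w)$, then $\|g\|_{L^q(w)}\le C\|g^\#\|_{L^q(w)}$.

The constants depend on the weights only through upper bounds for their Muckenhoupt constants.

Let $H\in\mathcal A$ be defined by $H[\xi]=-|\xi|^d\,\mathrm{Id}$.

**Lemma 6.** *Let $a,\tilde a$ be bounded measurable matrix functions on an interval, with propagators $U,\tilde U$. If $|U(t,s)|\le Me^{-c(t-s)}$ for all $s\le t$, then*
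$$|\tilde U(t,s)|\le M\exp\Big(-c(t-s)+M\int_s^t|\tilde a-a|\Big).$$
*Consequently, if $\phi\ge M|\tilde a-a|$ is a bounded scalar function, the propagator of $\tilde a-\phi\,\mathrm{Id}$ is bounded by $Me^{-c(t-s)}$.*

*Proof.* Apply Duhamel's formula and Gronwall's inequality to $e^{c(t-s)}|\tilde U(t,s)|$. Subtracting $\phi\,\mathrm{Id}$ multiplies the propagator by $\exp(-\int_s^t\phi)$. ∎

Call a measurable $E:\mathbb R\to\mathcal A$ a *$(K_1,M_1,\kappa)$-model* if $|E|\le K_1$ and the propagator of $E(t)[\xi]$ satisfies
$$|U(t,\tau,\xi)|\le M_1e^{-\kappa|\xi|^d(t-\tau)}\qquad\text{for all }\xi\in\mathbb R^n,\ \tau\le t.\tag{4}$$

**Lemma 7 (stable freezing).** *Assume $S_V(M,\kappa,R)$ and $\omega_V(R)\le\varepsilon\le1$. Let $B_r(x_0)\subset V$ with $2r\le R$, and let $I\subset(0,T)$ be an interval of length $(2r)^d$. Then there is a $(K_1,M_1,\kappa)$-model $E$ with*
$$\langle|A-E|\rangle_{B_r(x_0)\times I}\le C\varepsilon^{1/2}.$$
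*Here $K_1,M_1,C$ depend only on $n,m,b,K,M$.*

*Proof.* Put $\bar A=A_{x_0,2r}$ and
$$\Psi(y,t)=\sup_{0<\rho\le r}|A_{y,\rho}(t)-\bar A(t)|\le2K,\qquad y\in B_r(x_0).$$
The $L^2$ maximal inequality in $x$ gives
$$\int_I\int_{B_r(x_0)}\Psi^2\le C\int_I\int_{B_{2r}(x_0)}|A-\bar A|^2\le C\varepsilon r^{n+d}.$$
Fix $y\in B_r(x_0)$ with $\langle\Psi(y,\cdot)^2\rangle_I\le C\varepsilon$, and define
$$E(t)=\bar A(t)+M\Psi(y,t)H\quad(t\in I),\qquad E(t)=H\quad(t\notin I).$$
The approximation bound follows from the Cauchy–Schwarz inequality. Also $|E|\le K_1:=K+(2KM+1)|H|$.

Since $\kappa\le1$, it suffices to prove (4) for $\tau,t\in\bar I$. If $|\xi|\ge1/r$, then
$$\big|\bar A(t)[\xi]-A_{y,1/|\xi|}(t)[\xi]\big|\le\Psi(y,t)|\xi|^d .$$
The stability condition at $y$ and the second part of Lemma 6 give (4) with constant $M$. If $|\xi|<1/r$, then $|\xi|^d|I|\le2^d$, so (4) holds with constant $\exp(2^d(K_1+1))$. ∎

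**Lemma 8.** *For each model $E$ there is a linear operator $\mathcal S_E$, bounded on $L^s(\mathbb R^{n+1})$ for $1<s<\infty$, with the following properties.*

(i) *If $u\in W^{d,1}_s(\mathbb R^n\times(-\infty,T'))$ has bounded support, then $D^du=\mathcal S_E(1_{t<T'}L_Eu)$ for $t<T'$.*

(ii) *For every $h\in L^s$ and every ball $Z_\rho(z)$,*
$$\inf_c\langle|\mathcal S_Eh-c|\rangle_{Z_\rho(z)}\le C\sum_{k\ge1}2^{-k}\langle|h|^s\rangle^{1/s}_{Z_{2^k\rho}(z)}.$$

*The constants depend only on $n,m,b,s,K_1,M_1,\kappa$.*

*Proof.* Using the Fourier transform in $x$, define the $\alpha$-component of $\mathcal S_Eh$ to have transform
$$(i\xi)^\alpha\int_{-\infty}^tU(t,\tau,\xi)\hat h(\xi,\tau)\,d\tau .$$
By (4), Young's inequality and Plancherel's theorem, $\mathcal S_E$ is bounded on $L^2$.

The propagator is entire in $\xi$. For real $\xi,\xi'$ we have
$$|E(t)[\xi+i\xi']-E(t)[\xi]|\le\frac{\kappa}{2M_1}|\xi|^d+C|\xi'|^d .$$
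Lemma 6 therefore gives
$$|U(t,\tau,\xi+i\xi')|\le M_1\exp\big((t-\tau)(-\tfrac\kappa2|\xi|^d+C|\xi'|^d)\big).$$
Let $\Gamma(\cdot;t,\tau)$ be the inverse Fourier transform of $U(t,\tau,\cdot)$ for $t>\tau$, and zero otherwise. Shifting the contour by $i\xi'$ with $\xi'=(t-\tau)^{-1/d}x/|x|$ gives, for every $k\ge0$,
$$|D^k_x\Gamma|\le C_k(t-\tau)^{-(n+k)/d}e^{-|x|/(t-\tau)^{1/d}}\le C_k'|(x,t-\tau)|^{-n-k}.\tag{5}$$

Off the diagonal, $\mathcal S_E$ has kernel $G(z,z')=D^d\Gamma(x-y;t,\tau)$, where $z'=(y,\tau)$. For $t>\tau$ we have, a.e.,
$$\partial_t\Gamma=\sum_\alpha E_\alpha(t)D^\alpha\Gamma,\qquad\partial_\tau\Gamma=-\sum_\alpha D^\alpha\Gamma\,E_\alpha(\tau).$$
By (5), $G$ is locally Lipschitz off the diagonal, including across $t=\tau$, and
$$|G|\le\frac C{|z-z'|^{n+d}},\qquad|\nabla_{x,y}G|\le\frac C{|z-z'|^{n+d+1}},\qquad|\partial_tG|+|\partial_\tau G|\le\frac C{|z-z'|^{n+2d}}.$$
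Thus, when $2|z_1-z|\le|z-z'|$,
$$|G(z_1,z')-G(z,z')|+|G(z',z_1)-G(z',z)|\le C\frac{|z_1-z|}{|z-z'|^{n+d+1}}.\tag{6}$$
Calderón–Zygmund theory gives boundedness on $L^s$.

Part (i) is Duhamel's formula for smooth $u$, and follows in general by density. For (ii), use $L^s$ boundedness on $h1_{Z_{2\rho}(z)}$ and (6) on the remaining dyadic annuli. ∎

## 4. Sufficiency

**Proposition 9.** *Let $q>1$ and $\Lambda\ge1$. There are $\varepsilon,\gamma\in(0,1/4)$, depending only on $n,m,b,K,M,\kappa,q,\Lambda$, with the following property. Assume $S_V(M,\kappa,R)$, $\omega_V(R)\le\varepsilon$, $B_R(x_*)\subset V$ and $0<T'\le T$. Put*
$$Y=B_{\gamma R}(x_*)\times(0,T'),\qquad Y'=B_{\gamma R/2}(x_*)\times(0,T').$$
*Then, for $u\in\mathring W_q(Y)$ and $[w]_{A_1}\le\Lambda$,*
$$\int_{Y'}(\mathcal Du)^qw\le C\int_Y\big(|Lu|+\|u\|_{L^1(Y)}\big)^qw.\tag{7}$$
*The constant depends only on the listed parameters and $R$.*

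*Proof.* We have $[\min(w,k)]_{A_1}\le\Lambda$ for all $k>0$. By monotone convergence we may assume that $w$ is bounded. Write $\|\cdot\|$ for the $L^q(w)$ norm. All norms below are then finite.

**Step 1: compact support.** Suppose that $u$ has compact spatial support in $B_{\gamma R}(x_*)$. We show that
$$\|u_t\|+\|D^du\|\le C\|Lu\|.\tag{8}$$

Extend $g=D^du$ and $f=Lu$ by zero outside $Y$. Fix $1<s<\sigma<q$, put $\nu=\frac12(\frac1s-\frac1\sigma)$, and let $N=2^{k_0}\ge2$. Use a dyadic grid in which no box crosses $t=T'$. We claim that
$$g^\#\le C\mathcal M_\sigma f+C\Big(N^{-1}+N^{(n+d)/s}\varepsilon^\nu+(N\gamma)^{n(1-1/\sigma)}\Big)\mathcal M_\sigma g,\tag{9}$$
with $C$ independent of $N,\varepsilon,\gamma$.

Let $P\ni z$ be a box with spatial side $\ell$ and center $z_P=(x_P,t_P)$. We may assume that $P$ meets $Y$, so that $P$ lies below $t=T'$. Put $\rho=\sqrt n\,\ell$ and $r=N\rho$. Then $P\subset Z_\rho(z_P)$, and these two sets have comparable measures.

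If $r>R/4$, then $|P\cap Y|\le C(N\gamma)^n|P|$. Hölder's inequality gives
$$\langle|g|\rangle_P\le C(N\gamma)^{n(1-1/\sigma)}\mathcal M_\sigma g(z).$$

If $r\le R/4$, then $B_r(x_P)\subset V$. Choose an interval $I\subset(0,T)$ of length $(2r)^d$ containing $(t_P-r^d,t_P+r^d)\cap(0,T)$. Let $E$ be the model given by Lemma 7. By Lemma 8(i),
$$g=\mathcal S_E(f+h)\quad\text{on }P,\qquad h=\sum_\alpha(A_\alpha-E_\alpha)g_\alpha .$$
Apply Lemma 8(ii). The contribution of $f$ is at most $C\mathcal M_\sigma f(z)$. The terms for $h$ with $k>k_0$ sum to at most $CN^{-1}\mathcal M_\sigma g(z)$. For $k\le k_0$, Hölder's inequality, the boundedness of $A-E$ and Lemma 7 give
$$\langle|h|^s\rangle^{1/s}_{Z_{2^k\rho}(z_P)}\le N^{(n+d)/s}\langle|h|^s\rangle^{1/s}_{Z_r(z_P)}\le CN^{(n+d)/s}\varepsilon^\nu\mathcal M_\sigma g(z).$$
This proves (9).

Since $w\in A_1\subset A_{q/\sigma}$, we may apply the weighted sharp and maximal inequalities to (9). Choose first $N$ large, then $\varepsilon$ and $\gamma$ small. Absorbing the term containing $g$ gives $\|g\|\le C\|f\|$. The equation then bounds $u_t$, which proves (8).

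**Step 2: interpolation.** Let $v\in W^{d,1}_q(\mathbb R^n\times(-\infty,T'))$ have bounded support. We claim that for $0<\rho\le1$, a.e. in $\{t<T'\}$,
$$\sum_{k<d}|D^kv|\le C\rho\,\mathcal M(1_{t<T'}\mathcal Dv)+C\rho^{-n-2d}\|v\|_{L^1}.\tag{10}$$

Let $\Gamma_H$ be the fundamental solution of $L_H$. It is smooth away from the origin, parabolically homogeneous of degree $-n$, and zero for $t<0$. Take $\chi\in C_c^\infty(Z_1(0))$ equal to $1$ near $0$, and put $\chi_\rho(x,t)=\chi(x/\rho,t/\rho^d)$. Then
$$L_H(\chi_\rho\Gamma_H)=\delta_0+\phi_\rho,\qquad\phi_\rho(x,t)=\rho^{-n-d}\phi_1(x/\rho,t/\rho^d),$$
where $\phi_1\in C_c^\infty$ vanishes for $t<0$. Hence
$$v=(\chi_\rho\Gamma_H)*L_Hv-\phi_\rho*v\qquad(t<T').$$
Differentiating, and using $|D^k(\chi_\rho\Gamma_H)(z)|\le C|z|^{-n-k}1_{|z|<\rho}$, gives (10).

**Step 3: localization.** Let $r_j=\gamma R(1-2^{-j-1})$ for $j\ge0$. Choose $\zeta_j\in C_c^\infty(B_{r_{j+1}}(x_*))$ with $0\le\zeta_j\le1$, equal to $1$ on $B_{r_j}(x_*)$, and with $|D^k\zeta_j|\le C2^{jd}$ for $k\le d$. Put
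$$u_j=\zeta_ju,\qquad\Phi_j=\|\mathcal Du_j\|,\qquad F=\big\|(|Lu|+\|u\|_{L^1(Y)})1_Y\big\|.$$
By (8) and Leibniz's rule,
$$\Phi_j\le CF+C2^{jd}\sum_{k<d}\|D^ku_{j+1}\|.$$
Let $\beta=d(n+2d+1)$. Apply (10) to $u_{j+1}$ on $Y$, with $\rho=c2^{-jd}$ and $c$ sufficiently small. We obtain
$$\Phi_j\le2^{-\beta-1}\Phi_{j+1}+C2^{j\beta}F.$$
Since $\Phi_j\le C2^{jd}\|1_Y\mathcal Du\|$, we have $2^{-j(\beta+1)}\Phi_j\to0$. Iteration gives $\Phi_0\le CF$, which implies (7). ∎

**Proof of Theorem 2(i).** Decreasing $R$ preserves the hypotheses, so assume $R<\operatorname{dist}(\Omega',\partial\Omega'')$. Since $Q''$ is bounded, we may also decrease $q>1$. Put
$$G=1_{Q'}\mathcal Du,\qquad F=1_{Q''}\big(|Lu|+\|u\|_{L^1(Q'')}\big).$$
For any prescribed $\Lambda$ and the corresponding $\varepsilon$, a finite covering and (7) give
$$\int G^qw\le C\int F^qw\qquad\text{whenever }[w]_{A_1}\le\Lambda.\tag{11}$$
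Since $1_{Q''}\in X$, it remains to deduce $\|G\|_X\le C\|F\|_X$.

For the Lebesgue and mixed-norm spaces we use Rubio de Francia's iteration. Let $X_q$ be the space with the same weights as $X$ and with exponents divided by $q$. By openness of the Muckenhoupt classes, for $q$ close to $1$ both $X_q$ and its associate space $X_q'$ are spaces of the listed type. Take $\Lambda=2\|\mathcal M\|_{X_q'\to X_q'}$. Given $h\ge0$ with $\|h\|_{X_q'}=1$, put
$$w=\sum_{k\ge0}\Lambda^{-k}\mathcal M^kh.$$
Then $h\le w$, $\|w\|_{X_q'}\le2$ and $[w]_{A_1}\le\Lambda$. By (11),
$$\int G^qh\le2C\|F^q\|_{X_q}=2C\|F\|_X^q.$$
Taking the supremum over $h$ proves the claim.

For $X=L^{p,\lambda}$ we follow [CF]. Take $q<p$ and $\lambda/(n+d)<\vartheta<1$. The weights $w=(\mathcal M1_{Z_r(z)})^\vartheta$ have $A_1$ constants bounded independently of $z$ and $r$ [CR]. The preceding argument therefore applies to $L^p(w)$ with uniform constants, and gives
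$$\int_{Z_r(z)}G^p\le C\int F^pw\le C\sum_{k\ge0}2^{-k(n+d)\vartheta}(2^kr)^\lambda\|F\|_X^p\le Cr^\lambda\|F\|_X^p.\qquad∎$$

**Proof of Theorem 2(ii).** Sum (7), with $w=1$, over a covering of $\mathbb R^n$ with bounded overlap. Uniformly in $T'\le T$,
$$\|\mathcal Du\|^q_{L^q(t<T')}\le C\|Lu\|^q_{L^q(Q)}+C\int_0^{T'}\|u(\cdot,t)\|_q^q\,dt.$$
Also $\|u(\cdot,T')\|_q^q\le T^{q-1}\|u_t\|^q_{L^q(t<T')}$. Gronwall's inequality yields $\|\mathcal Du\|_q\le C\|Lu\|_q$.

For $0\le\theta\le1$ put $A^\theta=(1-\theta)A+\theta MKH$. These coefficients are uniformly bounded, their oscillation is at most that of $A$, and they satisfy $S_V(M,\kappa,R)$ by Lemma 6. For small $\varepsilon$ the estimate therefore holds uniformly in $\theta$. At $\theta=1$ the operator is $\partial_t+MK(-\Delta)^b$, which is classically an isomorphism. The method of continuity completes the proof. ∎

## 5. Necessity: proof of Theorem 1

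Theorem 2(i) gives (a)⇒(d), and (d) implies (b) and (c). We show that each of (b) and (c) implies (a). Fix $V\Subset\Omega'\Subset\Omega$.

**Step 1: an estimate on small balls.** We claim that there are $C_0,r_0>0$ such that
$$\|\mathcal Du\|_p\le C_0(\|Lu\|_p+\|u\|_p)\tag{12}$$
whenever $u\in\mathring W_p(Q)$ has spatial support in a ball $B_{r_0}(x_0)$ with $x_0\in V$.

Under (b) this is immediate. Under (c), consider the space of $u\in\mathring W_q(Q)$ with spatial support in $\overline{\Omega'}$ and $Lu\in L^p(Q)$. It is a Banach space with norm $\|\mathcal Du\|_q+\|Lu\|_p$, and it is contained in $\mathring W_p(Q)$. The closed graph theorem gives
$$\|\mathcal Du\|_p\le C(\|Lu\|_p+\|\mathcal Du\|_q).$$
For the functions in (12), Hölder's inequality gives $\|\mathcal Du\|_q\le(T|B_{r_0}|)^{1/q-1/p}\|\mathcal Du\|_p$. This term is absorbed when $r_0$ is small.

**Step 2: wave packets.** Fix $\phi\in C_c^\infty(B_1)$ with $\|\phi\|_p=1$. For $x_0\in V$, $N\ge2$ and large $|\xi|$, put
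$$\rho=1/|\xi|,\qquad\mu=|\xi|^d,\qquad r=N\rho,\qquad a(t)=A_{x_0,\rho}(t)[\xi].$$
Given $v\in W^{1,p}(0,T;\mathbb C^m)$ with $v(0)=0$, define
$$u(x,t)=e(x)v(t),\qquad e(x)=r^{-n/p}\phi\Big(\frac{x-x_0}r\Big)e^{ix\cdot\xi},\qquad\mathcal N=\|v'\|_p+\mu\|v\|_p .$$
For $|\alpha|=d$, Leibniz's rule gives $\|D^\alpha u-(i\xi)^\alpha u\|_p\le CN^{-1}\mathcal N$. Hence
$$\|\mathcal Du\|_p\ge(c-CN^{-1})\mathcal N$$
and
$$\|Lu\|_p\le\|v'-av\|_p+CN^{-1}\mathcal N+\mu\big\||A-A_{x_0,\rho}|\,u\big\|_p .$$

To bound the last term, partition $(0,T)$ into intervals $J$ with lengths in $[\rho^d,2\rho^d]$. Each lies in a subinterval of $(0,T)$ of length $r^d$. Since
$$|A_{x_0,\rho}(t)-A_{x_0,r}(t)|\le N^n\langle|A(\cdot,t)-A_{x_0,r}(t)|\rangle_{B_r(x_0)}$$
and $A$ is bounded, we get
$$\langle|A-A_{x_0,\rho}|^p\rangle_{B_r(x_0)\times J}\le CN^{n+d}\omega_V(r).$$
Moreover, $|J|\sup_J|v|^p\le C\int_J(|v|^p+\mu^{-p}|v'|^p)$. Summing over $J$ gives
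$$\mu\big\||A-A_{x_0,\rho}|\,u\big\|_p\le C\big(N^{n+d}\omega_V(N\rho)\big)^{1/p}\mathcal N.$$
Finally, $\|u\|_p\le\mu^{-1}\mathcal N$.

Insert these bounds in (12). Choose first $N$ large and then $R$ small. For all $x_0\in V$ and $|\xi|\ge1/R$ we obtain
$$\mu\|v\|_p\le C_1\|v'-av\|_p\qquad\text{whenever }v(0)=0.\tag{13}$$

**Step 3: exponential decay.** Put $\kappa=\min(1,1/(2C_1))$. By (13),
$$\mu\|v\|_p\le2C_1\|v'-(a+\kappa\mu)v\|_p.\tag{14}$$
Let $y'=ay$, fix $0\le s\le t\le T$, and put $\tilde y(\tau)=e^{\kappa\mu(\tau-s)}y(\tau)$. Gronwall's inequality gives, for all $\tau,\tau'$,
$$|\tilde y(\tau)|\le e^{(K+1)\mu|\tau-\tau'|}|\tilde y(\tau')|.\tag{15}$$
If $t-s\le2/\mu$, this already gives $|\tilde y(t)|\le C|y(s)|$.

Otherwise apply (14) to $v=\chi\tilde y$, where $\chi(\tau)=\min(1,\mu(\tau-s)_+)$. By (15), the right side satisfies
$$2C_1\|\chi'\tilde y\|_p\le C\mu^{1-1/p}|y(s)|.$$
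Integrating over $[t-1/\mu,t]$ and using (15) again, we see that the left side is at least $c\mu^{1-1/p}|\tilde y(t)|$. Thus $|\tilde y(t)|\le M|y(s)|$ in both cases, which is $S_V(M,\kappa,R)$.

**Step 4: (S) implies (P).** Let $(x,t_0)\in V\times(0,T)$ be a parabolic Lebesgue point of $A$, and let $|\theta|=1$. As $\rho\to0$, the functions $\tau\mapsto A_{x,\rho}(t_0+\rho^d\tau)[\theta]$ converge in $L^1_{\rm loc}$ to $A(x,t_0)[\theta]$. Condition (S) at $\xi=\theta/\rho$ and Lemma 6 give
$$|e^{\tau A(x,t_0)[\theta]}|\le Me^{-\kappa\tau}\qquad(\tau\ge0).$$
So (P) holds on $V\times(0,T)$ with $\delta=\kappa$. ∎

## 6. Time regularity under Petrovskii's condition

**Proof of Theorem 3(i).** By Schur triangularization there is $M_0=M_0(m,K,\delta)\ge1$ such that
$$|e^{tE[\xi]}|\le M_0e^{-\delta|\xi|^dt/2}\qquad(t\ge0)$$
for every constant $E$ satisfying (P) and $|E|\le K$. Put $\varepsilon_0=\delta/(24M_0)$ and $N=\lceil1/\eta\rceil$. Choose $\ell_0\ge1$ with $M_0\le e^{\delta\ell_0/4}$, and put
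$$R'=(N\ell_0)^{-1/d}R,\qquad\varepsilon_1=\frac{\varepsilon_0}{1+(N\ell_0)^{n/d}}.$$

Fix $x\in V$ and $\rho=1/|\xi|\le R'$. Let $\ell=\ell_0\rho^d$, $r=(N\ell)^{1/d}\le R$ and $\bar A=A_{x,r}$. Consider an interval $I\subset(0,T-\ell)$ of length $r^d$, divided into intervals $J_1,\dots,J_N$ of length $\ell$.

For each $i$ choose a value $E_i=A(y,\tau)$, with $(y,\tau)\in B_r(x)\times J_i$, which satisfies (P) and for which
$$o_i:=\langle|A_{x,\rho}-E_i|\rangle_{J_i}$$
is at most its mean over all $(y,\tau)\in B_r(x)\times J_i$. We have
$$|A_{x,\rho}(t)-A(y,\tau)|\le|A_{x,\rho}(t)-\bar A(t)|+|\bar A(t)-\bar A(\tau)|+|\bar A(\tau)-A(y,\tau)|.$$
Averaging, and using $\ell\le\eta r^d$, gives
$$\frac1N\sum_io_i\le\big((r/\rho)^n+1\big)\varepsilon_1+\frac2{N\ell^2}\int_0^\ell\!\!\int_I|\bar A(t+h)-\bar A(t)|\,dt\,dh\le3\varepsilon_0 .$$

By Lemma 6, the propagator of $A_{x,\rho}[\xi]$ across $J_i$ has norm at most $\exp(\ell_0(-\delta/4+M_0o_i))$. Its norm across $I$ is therefore at most
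$$\exp(-N\ell_0\delta/8)=\exp(-\delta|\xi|^d|I|/8).$$
Every subinterval of $[0,T]$ splits into such intervals $I$ and a final piece of length at most $2r^d$. Hence $S_V(M,\kappa,R')$ holds with $\kappa=\min(1,\delta/8)$ and $M=e^{2(K+1)N\ell_0}$. ∎

**Proof of Theorem 3(ii).** Jensen's inequality and (3) give $\Theta_V(\eta,R)\le(C_*\eta)^{1/s}$. Choose first $\eta$ and then $R$ small, and apply (i) and Theorem 1. ∎

**A family of examples.** Let
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad F(\tau)=e^{\tau J}\begin{pmatrix}0&5\\0&0\end{pmatrix}e^{-\tau J}.$$
The matrix $-\mathrm{Id}+F(0)-J=\begin{pmatrix}-1&4\\1&-1\end{pmatrix}$ fixes $z_0=(2,1)^{\mathsf T}$. Therefore
$$v(\tau)=e^\tau e^{\tau J}z_0\quad\text{solves}\quad v'=(-\mathrm{Id}+F(\tau))v.\tag{16}$$

For $j\ge1$ let $t_j=2^{-j}T$, $\mu_j>j/t_j$ and $I_j=(t_j,t_j+j/\mu_j)$. These intervals are disjoint. Put $F_j(t)=1_{I_j}(t)F(\mu_j(t-t_j))$. Given functions $0\le\chi_j(x)\le1$, define real bounded coefficients by
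$$A(x,t)[\xi]=|\xi|^d\Big(-\mathrm{Id}+\sum_j\chi_j(x)F_j(t)\Big).\tag{17}$$
Since $F(\tau)$ is nilpotent, (P) holds with $\delta=1$.

**Proof of Theorem 3(iii).** Take $\chi_j\equiv1$. By (16), at frequency $|\xi|^d=\mu_j$ some solution grows by the factor $e^j$ across $I_j$. So (S) fails, and by Theorem 1 estimate (1) fails for every $p$.

The total variation of $F_j$ is at most $Cj$, and its $L^1$ norm is at most $Cj/\mu_j$. Since $A$ is bounded,
$$\int_0^{T-h}|A(t+h)-A(t)|^s\,dt\le C\sum_jj\min(h,1/\mu_j).$$
Choose $h_j>0$ with $\psi\ge j2^j$ on $(0,h_j]$, and require also $\mu_j\ge j2^j/h_j$. Then $j\min(h,1/\mu_j)\le2^{-j}h\psi(h)$ for all $h$. Summing over $j$ proves the claim. ∎

**Proof of Proposition 5.** Fix any admissible sequence $\mu_j$, and let
$$\varphi_k(x)=\min\big(1,\ k^{-1}|\log\operatorname{dist}(x_1,\mathbb Z)|\big).$$
This function is uniformly continuous and has BMO seminorm at most $C/k$. Its averages over balls of radius at least $1$ are at most $C/k$. Finitely many translates of $\{\varphi_k=1\}$ cover $\mathbb R^n$.

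Split the indices $j$ into consecutive finite blocks labeled $k=k_0,k_0+1,\dots$. For $j$ in block $k$, put $\chi_j(x)=\varphi_k(x/s_k-y_j)$. Choose the block length and the $y_j$ so that the sets $\{\chi_j=1\}$ in that block cover $\mathbb R^n$. Choose $s_k>0$ with $s_k^d\mu_j\le1$ throughout the block. Define $A$ by (17).

Each $\chi_j$ is uniformly continuous and their BMO seminorms tend to zero, so $A\in VMO_x$. Every $x_0$ satisfies $\chi_j(x_0)=1$ for infinitely many $j$. As in the preceding proof, $L_{A(x_0,\cdot)}$ fails (1) for every $p$.

It remains to prove (S) for $A$. Let $h\le\eta r^d$ and consider $\Delta(t)=|A_{x,r}(t+h)-A_{x,r}(t)|$. There are three cases.

* Suppose $t$ and $t+h$ lie in the same $I_j$, with $j$ in block $k$. If $r^d\mu_j\ge1$, then $r\ge s_k$ and $\Delta(t)\le C/k_0$. Otherwise $\Delta(t)\le C\mu_jh\le C\eta$.
* If $[t,t+h]$ meets no $\overline{I_j}$, then $\Delta(t)=0$.
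* Otherwise $[t,t+h]$ contains an endpoint of some $I_j$. Let $I=(a,a+r^d)\subset(0,T)$. Each interval $[t_j,2t_j)$ contains two endpoints, so $(a+\eta r^d,a+2r^d)$ contains at most $C\log(2/\eta)$ of them. This case therefore occupies a fraction at most $C\eta\log(2/\eta)$ of $I$.

Thus $\Theta_V(\eta,R)\le C(k_0^{-1}+\eta\log(2/\eta))$. The constants $C$ and $\varepsilon_0$ do not depend on $k_0$. For $k_0$ large and $\eta$ small, Theorem 3(i) gives (S). ∎

## 7. Proof of Theorem 4

The implication (i)⇒(ii) is immediate.

**(ii)⇒(iii).** Fix a unit vector $\theta$. For measurable $E:[0,\infty)\to\mathcal K$, let $U_E$ be the propagator of $E(t)[\theta]$. We claim that some integer $j\ge1$ satisfies $|U_E(j,0)|\le1/2$ for all such $E$.

Otherwise choose $E_j$ with $|U_{E_j}(j,0)|>1/2$ for every $j$. With the intervals of Section 6, put $A(t)=E_j(\mu_j(t-t_j))$ on $I_j$, and let $A$ equal a fixed element of $\mathcal K$ elsewhere. By (ii) and Theorem 1, $A$ satisfies (S). At $\xi=\mu_j^{1/d}\theta$ this gives $1/2<Me^{-\kappa j}$ for all large $j$, a contradiction.

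Iterating the claim gives $|U_E(t,0)|\le Ce^{-ct}$ with $c>0$, uniformly in $E$. Hence
$$\|z\|_\theta=\sup_E\ \sup_{t\ge0}e^{ct}|U_E(t,0)z|$$
is a norm. Concatenating a constant coefficient with an arbitrary one proves (iii) with $c_\theta=c$.

**(iii)⇒(i).** Using the induced operator norm, define the logarithmic norm of a matrix $a$ by
$$\nu_\theta(a)=\lim_{h\downarrow0}\frac{\|\mathrm{Id}+ha\|_\theta-1}h .$$
It is convex, positively homogeneous and Lipschitz. By (iii), $\nu_\theta(E[\theta])\le-c_\theta$ for $E\in\mathcal K$, and hence for $E$ in the compact convex hull of $\mathcal K$. By continuity, $\nu_\theta(E[\theta'])\le-c_\theta/2$ on this hull for all unit vectors $\theta'$ near $\theta$.

All averages $A_{x,r}(t)$ lie in the convex hull. So, when $\xi/|\xi|$ is near $\theta$, solutions of the ODE in (S) satisfy
$$\frac d{dt}\|v\|_\theta\le-\frac{c_\theta}2|\xi|^d\|v\|_\theta\quad\text{a.e.}$$
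A finite covering of the unit sphere and the equivalence of norms on $\mathbb C^m$ give (S). Theorem 1 completes the proof. ∎
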